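\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tub}{T^{(\mathrm{ub})}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Approximately Optimal Uplink Communications with Variable Backhaul Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two users transmit over a Gaussian interference channel to two base stations, which reach a central decoder through backhaul links. Each link is in a low-capacity or a high-capacity state, and only the decoder knows which. For constant channel gains, an explicit upper bound on the average throughput is derived that holds for all codes and accounts for the unknown link states. Base stations that do not know the codebooks achieve it to within $O(1+\Phi)$ bits, uniformly in all parameters, where $\Phi$ measures how close the squared cross gain is to a fraction with a small denominator. At power $P$, the gap is a universal constant outside a set of squared gains of measure $O(P^{-1/3})$. A second converse shows that the term $\Phi$ is unavoidable. The earlier lower and upper bounds can both miss the optimum by a multiple of $\log P$. For quasi-static fading, the optimal pre-log is found in two regimes.
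\end{abstract}

\section{Introduction}
In the uplink of a cloud radio access network, Mobile Users (MUs) reach a Remote Central Processor (RCP) in two hops: a wireless channel to the Base Stations (BSs), followed by digital backhaul links. For fixed backhaul capacities, this system is well understood. Compress-and-forward \cite{SSSK} comes within a constant of the cut-set bound \cite{ZXYC,GHK}. The capacity region with BSs that are oblivious to the codebooks is also known when their observations are independent given the inputs \cite{AZCS}.

Less is known when the capacities fluctuate and the transmitters cannot track them. The natural criterion is then the average throughput of broadcast coding \cite{SS}, in which better states allow more sub-messages to be decoded. A single MU is treated in \cite{SSEPS} and a single BS in \cite{StS}; see \cite{TSS} for a survey. Karasik, Simeone and Shamai \cite{KSS} introduced the two-cell model studied here. Without fading, their lower bounds \cite[Props.~1, 2]{KSS} use five Gaussian layers per MU and successive refinement at the BSs. Their upper bound \cite[Prop.~3]{KSS} reveals the backhaul state to every node and applies only to Gaussian codebooks and test channels. We know of no later improvement for this model.

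In this paper, we approximate the optimal average throughput $T^*$ of the non-fading model over all codes. We prove that
\begin{equation}\label{eq:main}
\Tub-O(1+\Phi)\le T^*\le\Tub
\end{equation}
for every power, cross gain, pair of link capacities and state probability. Here $\Tub$ is the value of an explicit linear program in two variables, and $\Phi$ is an explicit function of the power and the cross gain. For almost every cross gain, $\Phi<1$ at all large powers. For every power and cross gain, the largest value of $\Tub-T^*$ over the backhaul parameters is at least $\Phi/61-O(1)$, so the gap in \eqref{eq:main} has the right order.

The two states with one strong link behave like the two receivers of an X channel, and we borrow several tools from that literature. Two of our converse inequalities adapt the genie-aided bounds of \cite{ETW,HCJ}; receiver cooperation was treated in \cite{WT}. The schemes are guided by deterministic models \cite{ADT,BT} and forward integer combinations, as in \cite{NG}. One operating point uses real interference alignment \cite{MOMK}, with a counting argument in the spirit of Niesen and Maddah-Ali \cite{NM}, who approximated the X-channel sum capacity outside an outage set. The loss at rational gains and the use of multilevel constellations there go back to \cite{EO}. We quantify that loss with an inequality of \cite{WSV}.

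Section~\ref{sec:model} describes the model. Section~\ref{sec:nf} gives the bounds without fading, and Section~\ref{sec:fading} treats fading. Section~\ref{sec:ex} compares the results with those of \cite{KSS}, and Section~\ref{sec:end} concludes.

\textit{Notation:} Logarithms are binary, $\psi(x)=\frac12\log(1+x)$, $x^+=\max\{x,0\}$, and $\log^+x=(\log x)^+$. For $j\in\{1,2\}$, we set $\bar\jmath=3-j$. Constants in $O(\cdot)$ are absolute, while those in $O_\alpha(\cdot)$ may depend on $\alpha$.

\section{System Model and Preliminaries}\label{sec:model}
We use the model of \cite{KSS}. Without fading, in each of $N$ channel uses BS $j$ receives
\begin{equation}
Y_j=X_j+\alpha X_{\bar\jmath}+Z_j,\qquad j=1,2,
\end{equation}
where $0\le\alpha\le1$, the noises are independent $\mathcal N(0,1)$, and every codeword has average power at most $P$. We write $n=\frac12\log P$.

BS $j$ maps $Y_j^N$ to an index $s_j$ of rate $C$ and an index $r_j$ of rate $\Delta$ (denoted $\Delta C$ in \cite{KSS}). The RCP always receives $s_j$. It receives $r_j$ with probability $1-p$, independently for the two links. The state $\sigma\in\{0,1,2,12\}$ lists the links whose index $r_j$ arrives, and is known only to the RCP.

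Each MU has an arbitrary finite number of independent uniform sub-messages. In state $\sigma$, the RCP decodes a prescribed set $D_\sigma$ of them, of total rate $T_\sigma$, with error probability vanishing as $N\to\infty$. The average throughput is
\begin{equation}
T=p^2T_0+2p(1-p)\,b+(1-p)^2c,\qquad b=\tfrac12(T_1+T_2),\quad c=T_{12}.
\end{equation}
Let $T^*$ be its supremum over all codes, including those whose BSs know the codebooks. As in \cite{AZCS}, the BSs are \emph{oblivious} if the codebooks are random and the BSs know only their distribution and a time-sharing schedule.

\section{No Fading}\label{sec:nf}
Define
\begin{gather*}
\nu=\psi((1+\alpha^2)P),\qquad \nu'=\psi((1+\alpha)^2P)+\psi((1-\alpha)^2P),\qquad \rho=\frac{P}{1+\alpha^2P},\\
\beta_1=\psi(\rho+\alpha^2),\qquad \beta_2=\psi(\rho+\alpha^2+\alpha^4P)+\tfrac12,\qquad \beta_3=\psi(\rho+\alpha^2P).
\end{gather*}
The cut-set bound for link capacities $(C_1,C_2)$ is $\min\{C_1+C_2,C_1+\nu,C_2+\nu,\nu'\}$. Let $\Gamma_0$, $\Gamma_1$ and $\Gamma_{12}$ be its values at $(C,C)$, $(C+\Delta,C)$ and $(C+\Delta,C+\Delta)$. Set
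\begin{equation}
\Tub=p^2\Gamma_0+\max\{2p(1-p)\,b+(1-p)^2c\},
\end{equation}
where the maximum is over all real $b,c$ such that
\begin{subequations}\label{eq:lp}
\begin{align}
b&\le\Gamma_1,\qquad c\le\Gamma_{12},\label{eq:b0}\\
b+c&\le2\nu+2C+\beta_1,\label{eq:b1}\\
b+c&\le\Gamma_1+\nu+C+\beta_2,\label{eq:b2}\\
2b+c&\le2\Gamma_1+2C+2\beta_3.\label{eq:b3}
\end{align}
\end{subequations}
Finally, with the supremum taken over integers $0<q'<q$, let
\begin{equation}\label{eq:phi}
\Phi=\sup_{q',q}\frac{\frac13\psi(P)-\psi(P\delta^2)}{\log q},\qquad \delta=\Big|\alpha^2-\frac{q'}q\Big|.
\end{equation}
Letting $q\to\infty$ shows that $\Phi\ge0$.

\subsection{Achievable Throughput}
\begin{prop}[Achievability]\label{prop:ach}
For all $P,\alpha,C,\Delta$ and $p$, the average throughput $\Tub-O(1+\Phi)$ is achievable with oblivious BSs. If $C+\Delta\ge n$, then $\Tub-O(1)$ is achievable.
\end{prop}
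The proof is in Appendix~\ref{app:ach}, and we outline it here. The MUs superimpose discrete layers. A BS need not describe its signal to a given precision: it can instead reduce the signal modulo a constant, or demodulate it and drop some coordinates. Layers that a state cannot decode are thereby removed before they use any backhaul. The constraints \eqref{eq:lp} reduce to a polyhedron with few vertices, and we give a scheme for each vertex. Only one of these schemes incurs the term $\Phi$, which is usually small by the next lemma.

\begin{lemma}\label{lem:phi}
\emph{(i)} If $\alpha\in\{0,1\}$, then $\Phi\le1/3$.

\emph{(ii)} For $P\ge1$, the set of $\alpha^2$ for which $\Phi>3$ has measure $O(P^{-1/3})$.

\emph{(iii)} If $\alpha^2$ is irrational with irrationality exponent $\mu\le\infty$, then $\Phi=o(\log P)$ and $\limsup\Phi\le\mu/3$ as $P\to\infty$.
\end{lemma}
Recall that $\mu=2$ for almost every number and, by Roth's theorem, for every algebraic irrational.

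\begin{IEEEproof}
Since $\delta\le1$, we have
\begin{equation}\label{eq:num}
\tfrac13\psi(P)-\psi(P\delta^2)\le\tfrac13\min\{\psi(P),\log(1/\delta)\}.
\end{equation}
Part (i) follows because $\delta\ge1/q$. If the ratio in \eqref{eq:phi} exceeds $3$, then $\delta<P^{-1/2}(1+P)^{1/6}q^{-3}$, and summing over the fractions gives (ii). For (iii), the ratio of each fixed fraction tends to $-\infty$. Hence only arbitrarily large $q$ matter, and \eqref{eq:num} gives both claims.
\end{IEEEproof}

\subsection{Upper Bounds}
\begin{prop}[Converse for all codes]\label{prop:ub}
For all $P,\alpha,C,\Delta$ and $p$, we have $T^*\le\Tub$.
\end{prop}
\begin{IEEEproof}
We may take the code to be deterministic and enlarge $D_{12}$ to contain the other decoded sets. After fixing the remaining sub-messages to suitable values, $D_{12}$ consists of all sub-messages. Information quantities below refer to whole blocks and are divided by $N$, and vanishing Fano terms are omitted. Write $X=(X_1,X_2)$ and $B_j=(s_j,r_j)$. The two inputs are independent given any set $D$ of sub-messages.

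The usual cut-set argument gives $T_0\le\Gamma_0$, \eqref{eq:b0}, and $I(X;B_j,s_{\bar\jmath})\le\Gamma_1$. Fano's inequality gives $T_j\le I(D_j;B_j,s_{\bar\jmath})\le I(D_j;Y_j)+C$. By the chain rule,
\begin{equation}\label{eq:res}
I(X;B_j|D_j)\le\Gamma_1-T_j,\qquad I(X;Y_j|D_j)\le\nu+C-T_j.
\end{equation}
Since $B_1$ and $B_2$ are independent given $X$, every $D$ satisfies
\begin{equation}\label{eq:rest}
T_{12}-H(D)\le I(X;B_1,B_2|D)\le I(X;B_1|D)+I(X;B_2|D).
\end{equation}
Let $G_j=\alpha X_j+Z_j'$, with fresh unit-variance Gaussian noise, and let $\hat X_j=\alpha\rho G_j$. The error $X_j-\hat X_j$ has power at most $\rho$. By symmetry, assume $T_2\ge b$.

\emph{Proof of \eqref{eq:b1}.} For every $D$,
\[
I(X;Y_1,Y_2|D)\le I(X;Y_2|D)+I(X_1;G_1|D)+I(X;Y_1|Y_2,G_1,D).
\]
The second term equals $I(X_1;Y_2|X_2,D)$, so it is at most the first. The third is at most $\beta_1$, because $Y_1-\alpha Y_2-(1-\alpha^2)\hat X_1$ has power at most $1+\alpha^2+\rho$. Taking $D=D_2$ gives $T_{12}-T_2\le2(\nu+C-T_2)+\beta_1$.

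\emph{Proof of \eqref{eq:b2}.} Let $G=X_2+Z''$, with fresh Gaussian noise of variance $1+\alpha^2P$. Then
\[
I(X;Y_1|D)\le I(X_1;G_1|D)+I(X_2;G|D)+I(X;Y_1|G_1,G,D).
\]
The power of $Y_1-\hat X_1-\alpha G$ bounds the last term by $\beta_2-\frac12$. Since $G-Y_2$ has power at most $2(1+\alpha^2P)$,
\[
I(X_2;G|D)\le I(X_2;Y_2|D)+h(G-Y_2)-h(Z'')\le I(X_2;Y_2|D)+\tfrac12.
\]
Adding $I(X_1;G_1|D)=I(X_1;Y_2|X_2,D)$, we obtain
\[
I(X;Y_1|D)\le I(X;Y_2|D)+\beta_2.
\]
Moreover, \eqref{eq:res} and \eqref{eq:rest} give
\begin{equation}\label{eq:cross}
T_{12}\le I(X;Y_1|D_2)+\Gamma_1.
\end{equation}
Thus $T_{12}\le\nu+C-T_2+\beta_2+\Gamma_1$.

\emph{Proof of \eqref{eq:b3}.} Partition the sub-messages into $E_1=D_1$, $E_2=D_2\setminus D_1$ and the remainder $J$. Let $F_j$ be the sub-messages of MU $j$ outside $E_j$. Then $(E_j,F_j,J)$ consists of all sub-messages of MU $j$ together with $F_{\bar\jmath}$. Hence
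\begin{align*}
H(E_j)&\le C+I(E_j;Y_j,G_j|F_j,J)\\
&\le C+h(G_j|F_j)+h(Y_j|G_j)-h(Z_j')-h(G_{\bar\jmath}|F_{\bar\jmath}).
\end{align*}
The variance of $Y_j-\hat X_j$ shows that $h(Y_j|G_j)-h(Z_j')\le\beta_3$. Summing over $j$ gives $H(D_1,D_2)\le2C+2\beta_3$. Now apply \eqref{eq:rest} to $D=D_1\cup D_2$. Since $I(X;B_j|D)\le I(X;B_j|D_j)$, we get $T_{12}\le2C+2\beta_3+2\Gamma_1-T_1-T_2$.
\end{IEEEproof}

The next bound, proved in Appendix~\ref{app:rat}, shows that no code avoids the term $\Phi$.

\begin{prop}[Loss near rational gains]\label{prop:rat}
Let $P\ge4$, $\alpha>0$ and $C+\Delta\le n$. For all integers $0<q'<q$, every achievable pair $(b,c)$ satisfies
\begin{equation}\label{eq:rat}
b+c\le2n+2C+\log\frac1\alpha-\frac{n-C-\Delta-\psi(P\delta^2)}{27\log q}+O(1).
\end{equation}
Moreover, for every $P$ and $\alpha$ there is a $\Delta$ such that $\Tub-T^*\ge\Phi/61-O(1)$ when $C=0$ and $p=1/3$.
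\end{prop}

\section{Quasi-Static Fading Channels}\label{sec:fading}
In the fading model of \cite{KSS}, signals are complex and $Y_j=a_{jj}X_j+\alpha a_{j\bar\jmath}X_{\bar\jmath}+Z_j$. The gains and noises are independent $\mathcal{CN}(0,1)$. The gains are constant over the block and are known to the BSs and the RCP only. The decoded sets may depend on the gains, and the throughput is averaged over them as well. For $\xi_0,\xi_1\ge0$ with $\xi_0+\xi_1\le1$, define
\begin{equation}
\tau(z)=2\xi_0+2(1-p)\xi_1-(1-p)\min\{2p,1-p\}\,z^+.
\end{equation}

\begin{prop}[Pre-log under fading]\label{prop:fad}
Fix $0<\alpha\le1$, and let $C=\xi_0\log P$ and $\Delta=\xi_1\log P$. As $P\to\infty$, the optimal average throughput under fading satisfies
\[
\tau(\xi_0+2\xi_1-1)-o(1)\le\frac{T^*_{\mathrm{fad}}}{\log P}\le\tau(2\xi_0+3\xi_1-2)+o(1).
\]
The bounds coincide if $\xi_0+2\xi_1\le1$ or $\xi_0+\xi_1=1$.
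\end{prop}
\begin{IEEEproof}
Repeat the proof of \eqref{eq:b1} for each realization of the gains, with $G_1=\alpha a_{21}X_1+Z_1'$. Put $\kappa=\alpha a_{12}/a_{22}$ and $\kappa'=a_{11}/(\alpha a_{21})-\kappa$. Then $Y_1-\kappa Y_2-\kappa'G_1$ contains only noise. Thus $\beta_1$ is replaced by $\log(1+|\kappa|^2+|\kappa'|^2)$, which has finite mean. Averaging this bound and its mirror image gives $b+c\le2\log P+2C+O_\alpha(1)$. Together with $T_0\le2C$, $b\le2C+\Delta$ and $c\le2C+2\Delta$, this proves the upper bound.

For the lower bound, divide the block into segments. In each segment, an active MU uses a Gaussian codebook of rate $\log P-\log\log P$, and an active BS quantizes at rate $\log P$ with a Gaussian test channel. For almost every realization, the quantization noise stays bounded, the gains are nonzero, and the channel matrix is invertible. So, with probability tending to one, one description suffices to decode one active MU and two suffice to decode two.

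Let $z=(\xi_0+2\xi_1-1)^+$. For a fraction $\xi_0$ of the time, both MUs transmit and both BSs use $s_j$. For a fraction $\xi_1-z$ for each $j$, only MU $j$ transmits and only BS $j$ forwards, using $r_j$. For a fraction $z$, both BSs use $r_j$, and either one or both MUs transmit. The resulting pre-log is
\[
2\xi_0+2(1-p)(\xi_1-z)+z\max\{1-p^2,2(1-p)^2\}=\tau(z).
\]
\end{IEEEproof}

\section{Examples and Comparisons}\label{sec:ex}
Return to the non-fading model. Fix $0<\alpha<1$, and let $C=\xi_0n$ and $\Delta=\xi_1n$ with $\xi_0+\xi_1\le1$. Up to $O_\alpha(1)$, the constraints \eqref{eq:lp} reduce to $b\le2C+\Delta$, $c\le2C+2\Delta$ and $b+c\le2n+2C$. Therefore
\begin{equation}
\lim_{P\to\infty}T^*/n=\tau(2\xi_0+3\xi_1-2)\qquad\text{for every irrational }\alpha^2.
\end{equation}
The last term of $\tau$ is the price of not knowing the backhaul state. For rational $\alpha^2$, \eqref{eq:rat} shows that $\limsup T^*/n$ is strictly smaller whenever $0<p<1$, $\xi_0+\xi_1<1$ and $2\xi_0+3\xi_1\ge2$.

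For a comparison with \cite{KSS}, take $C=0$ and $p=1/3$, so that $T=\frac49(b+c)$. In Propositions~1 and~2 of \cite{KSS}, the RCP then decodes from the signals $Y_j$ corrupted by Gaussian noise of variance $(1+(1+\alpha^2)P)/(2^{2\Delta}-1)$. This noisier channel has $\nu\le\Delta$, so the proof of \eqref{eq:b1} gives $b+c\le2\Delta+O_\alpha(1)$. Proposition~3 of \cite{KSS} evaluates to $\frac43\Delta+O_\alpha(1)$. For $\Delta=5n/6$ and irrational $\alpha^2$, the coefficients of $n$ are as follows.
\begin{center}
\begin{tabular}{c|c|c}
Lower bounds of \cite{KSS} & Optimum & Upper bound of \cite{KSS}\\ \hline
at most $20/27$ & $24/27$ & $30/27$
\end{tabular}
\end{center}

\section{Concluding Remarks}\label{sec:end}
Without fading, three inequalities beyond the cut-set bound describe the cost of an unknown backhaul state, up to an arithmetic term whose worst-case order has been determined. Knowledge of the codebooks at the BSs is worth at most $O(1+\Phi)$ bits. The upper bound is explicit at every power, but the constant in the achievability result is large and has not been optimized. The exact pre-log at rational $\alpha^2$ remains open in general, as does the fading pre-log outside the two regimes of Proposition~\ref{prop:fad}.

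\appendices
\section{Proof of Proposition \ref{prop:ach}}\label{app:ach}
Assume $P\ge4$, since otherwise $\Tub=O(1)$. Define
\[
(e,d)=\begin{cases}\big(\min\{n,\log\frac1\alpha\},\,0\big),&\alpha\le\frac12,\\[2pt]
\big(0,\,\min\{n,\log\frac1{1-\alpha^2}\}\big),&\alpha>\frac12,\end{cases}
\qquad m=n-e,\qquad k=n-d.
\]
Up to additive terms $O(1)$,
\begin{equation}\label{eq:levels}
\nu=n,\quad\nu'=n+k,\quad\beta_1=e,\quad\beta_2=\max\{e,m-e\},\quad\beta_3=\max\{e,m\}.
\end{equation}
Call a nonnegative tuple $(C,\omega,x,y)$ \emph{attainable} if, with $\Delta=n-C-\omega\ge0$, oblivious BSs achieve
\begin{equation}\label{eq:tuple}
T_0\ge2C,\qquad b\ge2C+\Delta-x,\qquad c\ge2C+2\Delta-y
\end{equation}
up to losses $O(1+\Phi)$. Attainability is preserved by convex combinations, through time-sharing, and by increasing $x$ or $y$. Silence attains $(0,n,0,0)$.

\subsection{Symbol Schemes}
A \emph{digit of size} $\ell\ge0$ is uniform on $\{0,\dots,\lceil2^\ell\rceil-1\}$. In a \emph{symbol scheme}, each MU has finitely many independent digits and sends a function of them of magnitude at most $2^n$. BS $j$ computes discrete functions $S_j$ and $R_j$ of the scalar $Y_j$. Let $O_\sigma$ consist of $S_1$, $S_2$ and those $R_j$ for which $r_j$ arrives in state $\sigma$.

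\begin{lemma}\label{lem:code}
Let $\gamma\ge1$, and let $\mathcal D_\sigma$ be sets of digits with $\mathcal D_0\subseteq\mathcal D_j\subseteq\mathcal D_{12}$, where $\mathcal D_{12}$ contains all digits. Suppose that
\[
H(S_j)\le C_j+\gamma,\qquad H(R_j)\le\Delta_j+\gamma,\qquad H(\mathcal D_\sigma|O_\sigma)\le\gamma.
\]
Then oblivious BSs achieve $T_0\ge H(\mathcal D_0)$, $b\ge\frac12(H(\mathcal D_1)+H(\mathcal D_2))$ and $c\ge H(\mathcal D_{12})$, each up to a loss $60\gamma$, with $C=\frac12(C_1+C_2)$ and $\Delta=\frac12(\Delta_1+\Delta_2)$.
\end{lemma}
\begin{IEEEproof}
Group the digits by their MU and by the sets $\mathcal D_\sigma$ containing them. There are at most ten groups, matching the five layers per MU of \cite{KSS}. Give each group $\mathcal G$ an i.i.d.\ uniform codebook of rate $(H(\mathcal G)-6\gamma)^+$. Averaged over the codebooks, the transmitted digits are i.i.d.

BS $j$ compresses $S_j^N$ and $R_j^N$ almost losslessly at rates $C_j+1.1\gamma$ and $\Delta_j+1.1\gamma$. It sends only the first $NC_j$ and $N\Delta_j$ bits. The RCP tries every completion of the indices it receives. For each completion, it lists the sequences $\mathcal D_\sigma^N$ of conditional probability at least $2^{-1.1\gamma N}$.

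The combined list has at most $2^{5.5\gamma N}$ entries and contains the true sequence with probability tending to one. It is independent of the untransmitted codewords. Hence a wrong codeword of a given group occurs in it with probability at most $2^{-0.5\gamma N}$. Finally, exchange the roles of the two cells for half of the block.
\end{IEEEproof}

Inputs of magnitude $2^{n+O(\gamma)}$ are also allowed, because rescaling multiplies the noise by $2^{O(\gamma)}$. The integer parts of the noises then have entropy $O(\gamma)$, so we may reveal them when bounding $H(\mathcal D_\sigma|O_\sigma)$. We say that an observation \emph{determines} some digits if, given these integer parts, it leaves $O(1)$ possibilities for them. Let $\bar Y_j$ denote the noiseless part of $Y_j$. Functions $S_j,R_j$ that are not specified are constant. Every scheme below has $\gamma=O(1)$, except that of Lemma~\ref{lem:align}.

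\begin{lemma}\label{lem:demod}
Let $\bar Y_j=\Lambda(E)+O(1)$, where $\Lambda$ is linear and $E$ is an integer vector in a box $\mathcal B$. Suppose that each unit interval contains $\Lambda(F)$ for at most $2^{O(\gamma)}$ vectors $F\in\mathcal B-\mathcal B$. Then BS $j$ can compute $\hat E\in\mathcal B$ with $H(\hat E-E)=O(\gamma)$.
\end{lemma}
\begin{IEEEproof}
Let $\hat E$ minimize $|Y_j-\Lambda(\hat E)|$. Then $|\Lambda(\hat E-E)|$ is at most twice the noise magnitude plus $O(1)$. So $\fl{\Lambda(\hat E-E)}$ has entropy $O(\gamma)$, and it leaves $2^{O(\gamma)}$ choices for $\hat E-E$.
\end{IEEEproof}

After revealing $\hat E-E$ to the RCP, we may thus argue as if BS $j$ could forward linear combinations of the coordinates of $E$ itself. The hypothesis holds with $\gamma=O(1)$ for a \emph{positional expansion} $\Lambda(E)=\sum_i2^{\ell_1+\dots+\ell_{i-1}}E_i$ with $O(1)$ terms and $E_i=O(2^{\ell_i})$. Indeed, reading from the top, each coordinate has $O(1)$ possible values.

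\subsection{The Aligned Scheme}
\begin{lemma}\label{lem:align}
If $m\ge3e$ and $k\ge n/3$, then $(0,m/3,0,0)$ is attainable.
\end{lemma}
\begin{IEEEproof}
Here $2^{-e-1}\le\alpha\le2^{-e}$. Put $\lambda=\alpha^2$, $L=\lceil\Phi\rceil+2$ and $Q=\lceil2^{m/(3L)}\rceil$, so that $2^m\le Q^{3L}\le2^{m+3L}$. We take $\gamma=O(L)$ and write $\lesssim$ for inequality up to a factor $2^{O(L)}$. MU $j$ has digits $u_{ji},w_{ji}$, $1\le i\le L$, with $Q$ values each, and a digit $v_j$ of size $e$. For constants $g_{ji}\in[1,2]$, it sends
\[
X_j=\frac{2^n}Q\sum_i(g_{ji}u_{ji}+\alpha g_{\bar\jmath i}w_{ji})+v_j.
\]
Then
\[
\bar Y_j=\frac{2^n}Q\sum_i\big[g_{ji}(u_{ji}+\lambda w_{\bar\jmath i})+\alpha g_{\bar\jmath i}(u_{\bar\jmath i}+w_{ji})\big]+v_j+O(1).
\]
Suppose that Lemma~\ref{lem:demod} applies to the vector with coordinates $u_{ji}$, $w_{\bar\jmath i}$, $u_{\bar\jmath i}+w_{ji}$ and $v_j$. BS $j$ drops the sums and puts the other coordinates in $R_j$. The two BSs then deliver disjoint sets of digits, each of entropy $e+2m/3+O(L)=n-m/3+O(L)$, as required.

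To verify the hypothesis, let $\mathcal N_j$ count the integer vectors $(a,a',a'')\in[-4Q,4Q]^{3L}$ with
\[
\Big|\sum_i\big[g_{ji}(a_i+\lambda a_i')+\alpha g_{\bar\jmath i}a_i''\big]\Big|\le Q2^{-m}.
\]
It suffices to have $\mathcal N_1,\mathcal N_2\lesssim1$. Indeed, taking differences then bounds the choices of the first $3L$ coordinates whose contribution lies in any interval of length $O(2^e)$, and the last coordinate has $O(1)$ further choices.

Choose the $g_{ji}$ independently and uniformly. A vector is counted with probability at most $\min\{1,2Q2^{-m}/M\}$, where $M=\max_i\max\{|a_i+\lambda a_i'|,\alpha|a_i''|\}$. We show that $\mathbb E\mathcal N_j\lesssim1$ by considering four classes. A suitable choice of the $g_{ji}$ then exists.

\emph{1) $M\ge1$.} For dyadic $t\le16Q$, there are $\lesssim Q^{2L}t^L$ vectors with $t/2\le M<t$. They contribute $\lesssim(t/Q)^{L-1}$, and the sum over $t$ is $\lesssim1$.

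\emph{2) $M<1$ and $a''\ne0$.} For dyadic $t\le8Q$, there are $\lesssim Q^Lt^L$ such vectors with $t/2\le\|a''\|_\infty<t$. They contribute $\lesssim\alpha^{-1}Q^{-L}(t/Q)^{L-1}$. The sum is $\lesssim1$ because $\alpha^{-1}\le2^{m/3+1}\le2Q^L$.

\emph{3) $a''=0$ and $1/(9Q)\le M<1$.} There are $\lesssim Q^L$ such vectors, and they contribute $\lesssim Q^{2-2L}\le1$.

\emph{4) $a''=0$ and $M<1/(9Q)$.} Any two pairs $(a_i,a_i')$ occurring in this class have an integer determinant of magnitude less than $8/9$, so they are parallel. Unless only the zero vector occurs, all these pairs are multiples of one primitive pair $(-q',q)$, with $1\le q\le4Q$ and $|q\lambda-q'|<1/9$. Write $(a_i,a_i')=t_i(-q',q)$ and $\delta=|\lambda-q'/q|$. Then $|t_i|\le4Q/q$ and $M=q\delta\|t\|_\infty$. Summing over $t\ne0$ gives a contribution
\[
\lesssim(Q/q)^L\min\{1,(2^m\delta)^{-1}\}.
\]
It remains to check that $m/3-\log^+(2^m\delta)\le L\log q+O(1)$.

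If $q'/q=0$, then $\log(2^m\delta)\ge m-2e-2\ge m/3-2$. If $q'/q=1$, then either $\alpha\le\frac12$ and $\delta\ge3/4$, or $\log(2^m\delta)=k\ge m/3$. Otherwise $0<q'<q$, and $\lambda\ge8/(9q)$ implies $e\le\log q$. In this case \eqref{eq:phi} gives
\[
m/3-\log^+(2^m\delta)\le\Phi\log q+e+\tfrac12\le L\log q.
\]
\end{IEEEproof}

\subsection{The Case $\alpha\le1/2$}
Replace $C$ and $C+\Delta$ by their minima with $n$. By \eqref{eq:levels}, the original values of $\Gamma_0,\Gamma_1,\Gamma_{12}$ are within $O(1)$ of the new $2C$, $2C+\Delta$ and $2C+2\Delta$. Substituting \eqref{eq:levels} and \eqref{eq:tuple} into \eqref{eq:b3}, \eqref{eq:b2} and \eqref{eq:b1}, we see that it suffices to attain every nonnegative tuple with $C+\omega\le n$ and
\begin{equation}\label{eq:weak}
\begin{aligned}
f_1&:=C+\omega+x+y/2\ge\min\{m,e\},\\
f_2&:=C+2\omega+x+y\ge\min\{m,2e\},\\
f_3&:=C+3\omega+x+y\ge m.
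\end{aligned}
\end{equation}
If $C$ was reduced, these conditions hold automatically.

The channel matrix has a bounded inverse. Hence digits $X_j$ of size $n$, with $S_j=\fl{Y_j}$, attain $(n,0,0,0)$. Time-sharing with this tuple and with silence increases $C$ and $\omega$ at will, subject to $C+\omega\le n$, without increasing $x$ or $y$. It is therefore enough to attain a tuple that is coordinatewise at most the given one.

\emph{1) $m\ge3e$.} By the last line of \eqref{eq:weak}, it suffices to attain $(0,m/3,0,0)$, which is Lemma~\ref{lem:align}, and the following three tuples. Note that $\alpha=2^{-e}$.
\begin{itemize}
\item $(m,0,0,0)$. Send $X_j=2^eu_j+v_j$, with digits of sizes $m$ and $e$. Let $S_j=\fl{Y_j/2^e}$ and $R_j=\fl{Y_j\bmod2^e}$. Then $(S_1,S_2)$ determines $(u_1,u_2)$, and $R_j$ further determines $v_j$.
\item $(0,0,m,0)$. Send $X_j=2^mu_j+v_j$, with digits of sizes $e$ and $m$, and let $R_j=\fl{Y_j}$. Then $R_j$ determines $u_j$, and $(R_1,R_2)$ determines all digits.
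\item $(0,0,0,m)$. Let $u$ have size $m-e$, let $t,v_1,v_2$ have size $e$, and put $J=\lceil2^{m-3e}\rceil$. Send $X_1=2^{2e}u+v_1$ and $X_2=(2^{3e}J+2^{2e})t+v_2$. Then
\begin{align*}
\bar Y_1&=2^{2e}(u+Jt)+2^et+v_1+O(1),\\
\bar Y_2&=(2^{3e}J+2^{2e})t+2^eu+v_2+O(1).
\end{align*}
Reading from the top, $R_j=\fl{Y_j}$ determines $u,t,v_j$. Thus $b=n$ and $c=2n-m$.
\end{itemize}

\emph{2) $m<3e$.} Write $m=\ell e+\theta$, with $\ell\in\{0,1,2\}$ and $0\le\theta<e$. Send
\[
X_j=\sum_{i=0}^{\ell+1}2^{(\ell+1-i)e}z_{ji}+\sum_{i=0}^{\ell}2^{(\ell-i)e+\theta}z'_{ji},
\]
where each $z_{ji}$ is zero or a digit of size $\theta$, and each $z'_{ji}$ is zero or a digit of size $e-\theta$. Multiplication by $\alpha$ moves each term one place down its sum and makes the last term $O(1)$. This also holds when $m=0$.

Thus $\bar Y_j$ is a positional expansion, and Lemma~\ref{lem:demod} splits the channel into two \emph{chains}, of orders $\ell+1$ and $\ell$. In a chain of order $o$, MU $j$ sends $z_j=(z_{j0},\dots,z_{jo})$ and BS $j$ obtains
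\[
E_j=(z_{j0},\ z_{j1}+z_{\bar\jmath0},\ \dots,\ z_{jo}+z_{\bar\jmath,o-1}).
\]
We measure the tuple of a chain in units of its digit size, with $o+1$ in place of $n$. The chains can be time-shared independently, and their tuples add.

Let all entries be independent digits. Putting the last coordinate of $E_j$ in $R_j$ and the others in $S_j$ attains $(o,0,0,0)$. Putting all of $E_j$ in $R_j$ attains $(0,0,o,0)$. The table gives further schemes, in which BS $j$ solves for the listed digits and forwards them in $R_j$.
\begin{center}
\begin{tabular}{c|l|l|c}
$o$ & inputs & digits in $R_j$ & tuple\\ \hline
1 & $z_j=(0,v_j)$ & $v_j$ & $(0,1,0,0)$\\
1 & $z_j=(u_j,0)$ & $u_1,u_2$ & $(0,0,0,2)$\\
2 & $z_j=(u_j,0,v_j)$ & $u_j,v_j$ & $(0,1,0,0)$\\
2 & $z_j=(u_j,0,v_j)$ & $u_1,u_2,v_j$ & $(0,0,0,2)$\\
3 & $z_j=(u_j,w_j,0,v_j)$ & $u_j,w_{\bar\jmath},v_j$ & $(0,1,0,0)$\\
3 & $z_1=(u,w,0,v_1)$, $z_2=(t,t,0,v_2)$ & $u,w,t,v_j$ & $(0,0,0,3)$
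\end{tabular}
\end{center}
Hence a chain of order $o\ge1$ attains the whole simplex $f_o=o$, and a chain of order $0$ attains the zero tuple. This settles $\ell=0$.

For $\ell\in\{1,2\}$, the given tuple $\mathbf v$ satisfies $f_\ell(\mathbf v)\ge\ell e$ and $f_{\ell+1}(\mathbf v)\ge m$. We need a nonnegative decomposition $\mathbf v=\mathbf v'+\mathbf v''$ with
\[
f_{\ell+1}(\mathbf v')=(\ell+1)\theta,\qquad f_\ell(\mathbf v'')\ge\ell(e-\theta).
\]
In each coordinate, the ratio of the coefficients of $f_{\ell+1}$ and $f_\ell$ is either $(\ell+1)/\ell$ or $1$. Build $\mathbf v'$ from coordinates of the first kind, and use the others only when these are exhausted. This is possible because $m\ge(\ell+1)\theta$. If only the first kind is used, then $f_\ell(\mathbf v')=\ell\theta$, which suffices. Otherwise $f_\ell(\mathbf v'')=f_{\ell+1}(\mathbf v'')\ge m-(\ell+1)\theta=\ell(e-\theta)$.

\subsection{The Case $\alpha>1/2$}
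If $2C\ge n+k$, the tuple $(k+\frac d2,\frac d2,0,0)$ constructed below gives $\nu'-O(1)$ in every state. Otherwise, replace $\Delta$ by $\min\{\Delta,n-C,n+k-2C\}$, which changes each cut-set bound by $O(1)$. Now $(C,\omega)$ lies in the quadrilateral with vertices $(0,0)$, $(k,0)$, $(k+\frac d2,\frac d2)$ and $(0,n)$. By \eqref{eq:b0} and \eqref{eq:b1}, it suffices to attain all such tuples with
\[
x\ge0,\qquad y\ge y_0:=(d-2\omega)^+,\qquad x+y\ge y_1:=n-C-3\omega.
\]
For fixed $(C,\omega)$, the extreme pairs $(x,y)$ are $(0,\max\{y_0,y_1\})$ and $((y_1-y_0)^+,y_0)$. Cut the quadrilateral along $\omega=d/2$. Then cut its lower part along $C+\omega=k$ and its upper part along $C+3\omega=n$. Both extreme pairs are affine on each cell, so only the corners of the cells matter. Apart from silence, these give
\begin{align}
&(0,0,0,n),\quad(k,0,0,d),\quad(k+\tfrac d2,\tfrac d2,0,0),\label{eq:v1}\\
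&(0,0,k,d),\label{eq:v2}\\
&(0,k,0,d-2k),\quad(0,\tfrac d2,0,0)&&\text{if }2k\le d,\label{eq:v3}\\
&(k-\tfrac d2,\tfrac d2,0,0),\quad(0,\tfrac d2,k-\tfrac d2,0)&&\text{if }2k>d,\label{eq:v4}\\
&(0,\tfrac n3,0,0),\quad(0,\tfrac d2,0,k-\tfrac d2)&&\text{if }2k>d.\label{eq:v5}
\end{align}
The first tuple in \eqref{eq:v5} is Lemma~\ref{lem:align}. The second is a convex combination of the first and $(0,0,0,n)$.

For the others, send $X_1=U$ and $X_2=\alpha W$, and let BS 2 divide its signal by $\alpha$. Then
\[
\bar Y_2=U+W,\qquad\bar Y_1=U+W-(1-\alpha^2)W.
\]
Put $\chi=2^d\ge4/3$. We have $(1-\alpha^2)\chi\le1$, with equality if $k>0$.

\emph{1) The tuples \eqref{eq:v1}.} For the first, let $U$ be a digit of size $n$, $W=0$ and $R_j=\fl{Y_j}$.

For the second, let $U=2^ku+v$ and $W=\chi w$, where $u$ has size $d$ and $v,w$ have size $k$. Let $S_j=\fl{Y_j\bmod2^k}$ and $R_j=\fl{Y_j/2^k}$. Since $\bar Y_2-\bar Y_1=w$, the pair $(S_1,S_2)$ determines $w$ and then $v$. Either $R_j$ further determines $u$.

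For the third, use the same scheme, but move $R_1$ into $S_1$ and drop $R_2$.

\emph{2) The remaining tuples when $k\ge d$.} For the first tuple in \eqref{eq:v4}, let $U=2^ku+v$ and $W=2^kw+\chi t$, where $u,w,v,t$ have sizes $d,d,k,k-d$. Then
\[
\bar Y_2=2^k(u+w)+(v+\chi t),\qquad\bar Y_1=2^k(u+w)+(v+\chi t-t-2^{k-d}w).
\]
Let $S_2=\fl{Y_2\bmod2^k}$ and $S_1=\fl{(Y_1\bmod2^k)\bmod2^{k-d}}$. Let $R_1$ hold the two quotients discarded in $S_1$, which have entropy at most $2d+O(1)$.

The last bracket in each signal is $O(2^k)$. Hence, up to $O(1)$ choices and a bounded error, $S_2$ gives $v+\chi t$, and $S_1$ gives $v+\chi t-t$ modulo $2^{k-d}$. This determines $t$ and $v$. With $R_1$, the RCP learns $2^k(u+w)-2^{k-d}w$, which determines $u$ and $w$. Thus $C=k-d/2$, $\Delta=d$, $T_0=2k-d$, $b=2k$ and $c=2k+d$, as required.

For the second tuple in \eqref{eq:v4}, let $a,a',t,w$ have sizes $d,d,k-d,k$, and send
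\[
U=\chi a+(\chi-1)a'+\chi\fl{(\chi-1)t},\qquad W=\chi w.
\]
Let $R_1=\fl{Y_1}$ and $R_2=\fl{Y_2\bmod(\chi\lceil2^{k-d}\rceil)}$. We have
\[
\bar Y_1\equiv a+O(1)\pmod{\chi-1},\qquad\bar Y_2\equiv-a'\pmod\chi.
\]
Since $\chi-1\ge\chi/4$, $R_1$ determines $a$, and $R_2$ determines $a'$. Together they also determine $w=\bar Y_2-\bar Y_1$ and then $t$. Thus $\Delta=(n+k)/2$, $b=d$ and $c=n+k$, as required. These throughputs also attain \eqref{eq:v2}, which allows a larger $\Delta$.

\emph{3) The remaining tuples when $k<d$.} Send $U=\chi u+2^kz+v$ and $W=\chi u'+2^kz'+v'$, with $u,v,u',v'=O(2^k)$ and $z,z'=O(2^{d-k})$. By Lemma~\ref{lem:demod}, the BSs obtain
\[
E_1=(u+u',\ z+z',\ v+v'-u'),\qquad E_2=(u+u',\ z+z',\ v+v').
\]
The middle position can be split into two smaller positions that obey the same relations. So can the two outer positions, provided they are split in the same way. We use three kinds of blocks. Their tuples are in units of the digit size, with $1$, $2$ or $3$ in place of $n$.
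\begin{itemize}
\item[I.] \emph{A middle position.} Let $z$ be a digit and $z'=0$. Forwarding $z$ in both $R_j$ attains $(0,0,0,1)$. Forwarding it in $R_1$ only attains $(0,\frac12,0,0)$.
\item[II.] \emph{Two outer positions.} Let $v'=0$, and put both coordinates of $E_1$ in $R_1$. Independent digits $u,v,u'$ with $S_2=v$ attain $(\frac12,\frac12,0,0)$. Alternatively, take digits $a,a',u'$, and set $u=a+a'$, $v=-a'$ and $R_2=v$. The coordinates of $R_1$ sum to $a$, so this attains $(0,\frac12,\frac12,0)$.
\item[III.] \emph{Three positions of equal size.} Let $(u,z,v)=(a_1+a_2,a_2,0)$ and $(u',z',v')=(a_1'+a_2',a_2',a_2')$. BS $j$ solves for $(a_j,a_j')$ and forwards this pair in $R_j$. This attains $(0,1,0,0)$.
\end{itemize}
If $2k\le d$, a block III of size $k$ and a block I of size $d-2k$ give \eqref{eq:v3}. If $2k>d$, a block III of size $d-k$ and a block II of size $2k-d$ give \eqref{eq:v4}. The first scheme in I, of size $d-k$, and the second scheme in II, of size $k$, together give $b=d$ and $c=n+k$ with $\Delta\le n$. This attains \eqref{eq:v2}.

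Finally, suppose that $C+\Delta\ge n$ before the reductions. For $\alpha\le\frac12$, we then have $\omega=0$. For $\alpha>\frac12$, we have $\omega=(C-k)^+$, and only \eqref{eq:v1} and \eqref{eq:v2} are needed. Neither case uses Lemma~\ref{lem:align}, so the loss is $O(1)$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:rat}}\label{app:rat}
We use an inequality of Wu, Shamai and Verd\'u \cite{WSV}; see also \cite[Thm.~8]{MK}. With the constant rounded up, it states that independent, finitely supported random variables $A_1,A_2$ in an abelian group satisfy, for integers $0<q'<q$,
\begin{equation}\label{eq:wsv}
H(qA_1+q'A_2)-H(A_1+A_2)\le26\log q\,\big[2H(A_1+A_2)-H(A_1)-H(A_2)\big].
\end{equation}
Keep the conventions of the proof of Proposition~\ref{prop:ub}, including $T_2\ge b$. Put $D=D_2$, $\bar e=\log(1/\alpha)$, $\omega=n-C-\Delta$ and
\[
\zeta=2n+2C+\bar e-T_2-T_{12}.
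\]
The vectors $A_1=\fl{\alpha X_1}$ and $A_2=\fl{X_2}$ in $\mathbb Z^N$ are independent given $D$.

The integer vector $A_1+A_2-\fl{Y_2}$ has power $O(1)$, and hence entropy $O(1)$ per symbol. By \eqref{eq:res},
\begin{equation}\label{eq:sum}
H(A_1+A_2|D)\le I(X;Y_2|D)+O(1)\le n+C-T_2+O(1).
\end{equation}
Next, $Y_2-A_1-A_2$ has power $O(1)$, and $Y_1-A_1/\alpha-\alpha A_2$ has power $O(\alpha^{-2})$. Hence
\[
T_{12}-T_2\le I(X;Y_1,Y_2|D)\le H(A_1|D)+H(A_2|D)+\bar e+O(1).
\]
These two estimates give, for an absolute constant $K$,
\[
0\le2H(A_1+A_2|D)-H(A_1|D)-H(A_2|D)\le\zeta+K.
\]
Finally, $Y_1-(qA_1+q'A_2)/(q\alpha)$ has power $O(\alpha^{-2}(1+P\delta^2))$, so
\[
I(X;Y_1|D)\le H(qA_1+q'A_2|D)+\bar e+\psi(P\delta^2)+O(1).
\]
Apply \eqref{eq:wsv} for each value of $D$ and average. With \eqref{eq:cross}, \eqref{eq:sum} and $\Gamma_1\le n+C-\omega$, this yields
\[
\omega-\psi(P\delta^2)\le\zeta+26(\zeta+K)\log q+O(1)\le27(\zeta+K)\log q+O(1),
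\]
which proves \eqref{eq:rat}.

For the second claim, we may assume $\Phi\ge4$, since $T^*\le\Tub$. Choose a fraction whose ratio in \eqref{eq:phi} is at least $\Phi-1$. By \eqref{eq:num}, $\delta\le q^{-9}$ and $n\ge8\log q$. Thus $\alpha^2$ and $1-\alpha^2$ are both at least $1/(2q)$. In the notation of Appendix~\ref{app:ach}, it follows that $e\le\log q$, $\bar e\le e+1$ and $d\le2\log q$. In particular, $m\ge3e$ and $k\ge n/3$.

Take $C=0$, $p=1/3$ and $\Delta=n-m/3$. By \eqref{eq:levels}, the pair $(b,c)=(\Delta,2\Delta)$ satisfies \eqref{eq:lp} up to $O(1)$. Hence $\Tub\ge\frac49(2n+e)-O(1)$. On the other hand, $(m/3-\psi(P\delta^2))/\log q\ge\Phi-2$, so \eqref{eq:rat} gives $T^*\le\frac49(2n+e-\Phi/27)+O(1)$. Since $4/243>1/61$, the claim follows. \hfill$\blacksquare$

\end{document}
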